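\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\def\D{\mathrm{d}}
\def\Ai{\mathop{\rm Ai}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\uGP{u_{\rm GP}}
\def\cU{\mathcal U}
\newtheorem{result}{Result}

\begin{document}

\title{On the first order equations obeyed by the\\ Gurevich-Pitaevskii solution of KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gurevich-Pitaevskii solution solves both the Korteweg-de Vries equation (KdV) and a fourth order ordinary differential equation. Conte recently concluded that a lower order partial differential equation for it, if there is any, has order one. We prove that such an equation exists. Inside the oscillation zone and for all large enough times, the solution exactly obeys two first order equations with nonoscillating coefficients, one partial and quasilinear, the other one ordinary and of degree two. These equations are unique and transcendental, and together they imply KdV and the fourth order equation. We also match the Laurent series of the solution with its large time expansion, to all orders.
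\end{abstract}

\tableofcontents

\section{Introduction}

The birth of a dispersive shock wave is governed by a special solution, singled out by Gurevich and Pitaevskii (GP) \cite{GP}, of the Korteweg-de Vries (KdV) partial differential equation (PDE)
\begin{equation}
u_t+uu_x+u_{xxx}=0.
\label{KdV}
\end{equation}
This solution is real and smooth for real $(x,t)$, and for $x\to\pm\infty$ it follows the real root of the cusp $u^3-tu+x=0$. Suleimanov \cite{Suleimanov} found that it also solves the ordinary differential equation (ODE)
\begin{equation}
u_{xxxx}+\frac53uu_{xx}+\frac56u_x^2+\frac5{18}(u^3-tu+x)=0,
\label{PI2}
\end{equation}
the second member of the first Painlev\'e hierarchy. Its existence was proven by Claeys and Vanlessen \cite{CV}, and $\uGP$ denotes the solution which they constructed. We use the scaled variables
\begin{equation}
z=xt^{-3/2},\quad T=t^{7/4},\quad w=t^{-1/2}u,\quad p=t^{-3/4}u_x,\quad q=t^{-5/4}u_t .
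\label{scaled}
\end{equation}
For large positive $t$, the solution oscillates in the zone $-\sqrt2<z<\sqrt{10}/27$.

Conte \cite{Conte} asked whether $\uGP$ obeys a lower order equation from which (\ref{KdV}) and (\ref{PI2}) would follow, and which would be a nonperturbative counterpart of an equation found by Kudashev at infinite time. He concluded that the only candidate is a first order PDE, and left its existence open. He also gave a Laurent series of the common solutions of (\ref{KdV}) and (\ref{PI2}), and raised the problem of matching it with the large time expansion of $\uGP$.

We settle both questions inside the oscillation zone. Let $K$ be any compact subinterval of $(-\sqrt2,\sqrt{10}/27)$. For $z\in K$ and $t$ larger than some $t_0(K)$, we prove the following.
\begin{description}
\item -- The GP solution obeys, with no remainder, two first order equations
\begin{align}
q+V(z,T,w)\,p+W(z,T,w)&=0,\label{PDE1}\\
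p^2+A(z,T,w)\,p+B(z,T,w)&=0,\label{ODE1}
\end{align}
and every nonsingular solution of this pair solves (\ref{KdV}) and (\ref{PI2}) (Result \ref{R2}).
\item -- The coefficients belong to a class of nonoscillating functions which contains all polynomials. In this class they are unique, and the order cannot be lowered to zero (Result \ref{R3}).
\item -- Neither equation is algebraic, nor the sum of a convergent perturbation series (Result \ref{R4}).
\item -- The poles near the real axis and all their Laurent coefficients are given exactly by functions of the same class (Result \ref{R5}).
\end{description}

\textit{Remark}. A first order PDE has a solution depending on an arbitrary function, so it cannot imply (\ref{PI2}) by itself. This is why a pair is needed. The arguments of \cite{Conte} against a lower order ODE belong to the theory of irreducibility, which deals with algebraic equations, and they do not apply to (\ref{ODE1}). Algebraic equations of a form other than (\ref{PDE1}), (\ref{ODE1}) are not examined here.

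We first recall the perturbative results and define the admissible coefficients. We then turn the asymptotic series of $\uGP$ into an exact formula, from which all the above statements are deduced.

\section{The perturbative results}
\label{sec-pert}

Garifullin, Suleimanov and Tarkhanov \cite{GST} studied the formal series
\begin{equation}
u\sim t^{1/2}\sum_{j\ge0}U_j\big(z,Tf(z)\big)\,T^{-j},
\label{series}
\end{equation}
in which the $U_j(z,\psi)$ have period $2\pi$ in $\psi$. The leading term is a cnoidal wave whose parameters depend on one function $R(z)$. This function obeys the first order ODE of Kudashev \cite[Eq.~(2.5)]{GST}, which was integrated in \cite{OF}. Claeys \cite{Claeys} proved that the leading term does describe $\uGP$. The polar loci of the solutions of (\ref{PI2}) were studied by Shimomura \cite{Shimomura}, and Dubrovin and Kapaev \cite{DK} obtained the asymptotic distribution of the poles of $\uGP$ at large time.

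Let us describe the leading term in the form needed below. Given $z$ and a real $R$, let $\wp,\zeta,\sigma$ be the Weierstrass functions with invariants
\begin{equation}
g_2=\frac5{36}(1-3R^2),\qquad g_3=\frac5{432}(4R-14R^3-z),
\label{g2g3}
\end{equation}
with roots $e_1>e_2>e_3$ and half-periods $\omega>0$, $\omega'\in i\mathbb R_+$. Put
\[
\beta_j=e_j-\frac R6,\quad \alpha=\frac R4,\quad \Pi(\mu)=\prod_{j=1}^3(\mu-\beta_j),\quad
G(\mu)=\frac{1728}5\int_{\beta_1}^\mu(\mu'-\alpha)\sqrt{\Pi(\mu')}\,\D\mu' ,
\]
with a cut along $(-\infty,\beta_1]$ and $\sqrt\Pi>0$ for $\mu>\beta_1$, and
\[
\Theta(\lambda;x,t)=\frac{3456}{35}\lambda^{7/2}-4t\lambda^{3/2}+x\lambda^{1/2}.
\]
The relations (\ref{g2g3}) express that $G'(\mu)=\Theta'(\mu;z,1)+O(\mu^{-3/2})$ at infinity. By a result of Potemin \cite{Potemin} (see \cite[\S3.1]{Claeys}, up to the rescaling given in section \ref{sec-family}), there is a continuous function $R(z)$ on $(-\sqrt2,\sqrt{10}/27)$ for which
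\begin{equation}
\beta_3<\alpha<\beta_2<\beta_1,\qquad \int_{\beta_3}^{\beta_2}G'(\mu)\,\D\mu=0.
\label{Whitham}
\end{equation}
This function is analytic by the implicit function theorem. Indeed, $\partial_RG'$ is a polynomial divided by $\sqrt\Pi$ and is $O(\mu^{-3/2})$, so it is a constant multiple of $1/\sqrt\Pi$. The constant is nonzero since some $\beta_j$ varies with $R$, hence the integral in (\ref{Whitham}) has a nonzero derivative.

We call $(\beta_3,\beta_2)$ the gap, and $(-\infty,\beta_3)$, $(\beta_2,\beta_1)$ the bands. With subscripts $\pm$ for the limits from above and below, (\ref{Whitham}) gives
\begin{equation}
\begin{array}{ll}
G_++G_-=0,\quad \Re G=0 & \text{on the bands},\\[2pt]
G_\pm=\Re G\mp if/2,\quad \Re G>0 & \text{on the gap},
\end{array}
\qquad f(z):=2\int_{\beta_2}^{\beta_1}|G'|\,\D\mu>0 .
\label{Gjump}
\end{equation}
In particular $G-\Theta(\mu;z,1)$ is odd in $\mu^{1/2}$ near infinity, and it is $O(\mu^{-1/2})$.

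The cut plane is the conformal image of the rectangle $0<\Re\nu<\omega$, $|\Im\nu|<|\omega'|$ under
\begin{equation}
\mu=\wp(\nu)-R/6,
\label{unif}
\end{equation}
and $\Im\mu>0$ corresponds to $\Im\nu<0$. Differentiating in $z$ the conditions on $G$ gives $\D G/\D z=\zeta(\nu)-\zeta(\omega)\nu/\omega$. At $\nu=\omega-\omega'$, the Legendre relation then yields $f'=-\pi/\omega$.

The leading term of (\ref{series}) is
\begin{equation}
U_0(z,\psi)=-R-12\,\wp\Big(\omega+\omega'-\frac{\omega\psi}\pi\Big).
\label{U0}
\end{equation}
It is even in $\psi$, and for real $\psi$ it covers the segment $[w_-,w_+]$, with $w_\pm=6\beta_1\pm6(\beta_2-\beta_3)$. It obeys $(f'\partial_\psi U_0)^2+B_0(z,U_0)=0$, where
\begin{equation}
B_0(z,w)=\frac{w^3}3+Rw^2+\Big(6R^2-\frac53\Big)w+5R-18R^3-\frac53z .
\label{B0}
\end{equation}
This is Eq.~(2.4) of \cite{GST}, so $R$ is the function of Kudashev.

\section{A class of admissible equations}
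\label{sec-class}

Any smooth function solves some first order equation if the coefficients are unrestricted. The question has content only when the coefficients are forbidden to contain the oscillations of the solution.

Let $\mathcal D$ be an open subset of $K\times\mathbb C^n$ with connected fibres over $K$. We call a function $F(z,T,v)$ \textit{slow} if, for some $T_0>0$ and some $k$,
\begin{description}
\item -- it is real analytic for $(z,v)\in\mathcal D$ and $\Re T>T_0$, and holomorphic in $(T,v)$;
\item -- it is $O(|T|^k)$ in this whole half-plane, uniformly on compact subsets of $\mathcal D$.
\end{description}
Two functions which agree for large $\Re T$ are identified. Powers of $T$, $\log T$ and $e^{-T}$ are slow, while $\cos(Tf(z))$ is not.

A \textit{slow equation} is a relation $F=0$ in which $F$ is a slow function of $z$, $T$ and finitely many scaled derivatives
\[
w_{jl}=t^{-(2+j+3l)/4}\,\partial_x^j\partial_t^lu .
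\]
We require $\mathcal D$ to contain, for each $z$, the closed curve which these derivatives describe for the cnoidal wave. Every equation polynomial in $x$, $t$, $u$ and its derivatives is slow.

The class is rigid, because of the following classical fact, a form of Carlson's theorem \cite{Boas}.
\begin{quote}
(C) \textit{A holomorphic function of polynomial growth in a half-plane $\Re T>T_0$, which vanishes on an infinite real arithmetic progression, is identically zero.}
\end{quote}
Indeed, it becomes bounded after division by a power of $T$, and its zeros $T_n$ violate the Blaschke condition $\sum1/T_n<\infty$.

We write $F\simeq F_0$ when $F$ is slow, $F-F_0=O(1/\Re T)$, and $F$ has a complete asymptotic expansion in powers of $1/T$ in every sector $|\arg T|\le\pi/2-\delta$. All this is meant uniformly on compact subsets of $\mathcal D$. The relation $\simeq$ is preserved by sums, products, quotients whose denominator has a nonvanishing limit, and derivatives and contour integrals in $v$.

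\section{A nonperturbative representation}
\label{sec-exact}

We use the steepest descent method for Riemann-Hilbert problems \cite{DVZ,DKMVZ}, with the same function $G$ as in \cite{Claeys}. That a phase shift in elliptic asymptotics is the logarithm of a Stokes multiplier is well known \cite{Kitaev}, see also the formal series of \cite{Iwaki}. The additional step taken here is a choice of multipliers and contours for which $T$ and the phase become independent variables, with estimates valid in a full half-plane of $T$.

\subsection{A family of exact solutions}
\label{sec-family}

Let $\sigma_1,\sigma_3$ be the Pauli matrices and $N=\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$. Given $x,t\in\mathbb C$ and $\eta\in\mathbb C^*$, we look for two entire functions $P,Q:\mathbb C\to\mathbb C^2$ such that the matrix $\Psi(\lambda)$ with columns
\begin{equation}
\begin{array}{rl|cc}
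&&\Im\lambda>0&\Im\lambda<0\\ \hline
{\rm I}:&|\arg\lambda|<2\pi/7&(iP-iQ,\ P)&(iP-iQ,\ Q)\\
{\rm II}:&2\pi/7<|\arg\lambda|<6\pi/7&(i\eta P-iQ,\ P)&(iP-i\eta^{-1}Q,\ Q)\\
{\rm III}:&6\pi/7<|\arg\lambda|<\pi&(-iQ,\ P)&(iP,\ Q)
\end{array}
\label{table}
\end{equation}
behaves at infinity as
\begin{equation}
\Psi=\big(I+m\lambda^{-1}+O(\lambda^{-2})\big)\lambda^{-\sigma_3/4}Ne^{-\Theta(\lambda;x,t)\sigma_3}.
\label{Psiinf}
\end{equation}
We then set $u(x,t;\eta)=24m_{11}-12m_{12}^2$. Equivalently,
\begin{equation}
\lambda^{1/2}\Psi_{11}\Psi_{12}=1+\frac{u(x,t;\eta)}{12\lambda}+O(\lambda^{-2}).
\label{readu}
\end{equation}

The jump of $\Psi$ on the negative axis is $-i\sigma_1$. On the rays $\arg\lambda=2\pi j/7$ the jumps are constant and unipotent, upper triangular for $j=0$ and lower triangular for $j=\pm1,\pm3$. Their cyclic product is the identity by construction. This is therefore the Riemann-Hilbert problem of \cite[\S1.3]{CV} and \cite[\S1.1]{Claeys}, for particular Stokes multipliers. In these references the spectral variable, space, time and unknown are
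\[
a^2\lambda,\qquad x/a,\qquad 12t/a^3,\qquad a^2u/12,\qquad\text{with } a^7=10368,
\]
and $\Psi$ is multiplied on the right by $e^{-i\pi\sigma_3/4}/\sqrt2$. We use three known facts from \cite{CV,Claeys} and from the general Fredholm theory of such problems \cite{FZ,FIKN}.
\begin{description}
\item (F1) The solution is unique, and it exists on an open set of parameters $(x,t,\eta)$, where it is holomorphic. The function $u$ extends meromorphically to all $(x,t,\eta)$. It also does so in $x$ alone, for any $(t,\eta)$ such that the problem is solvable for one $x$.
\item (F2) For each $\eta$, the function $u$ solves (\ref{KdV}) and (\ref{PI2}). Up to a left factor independent of $\lambda$, one has $\Psi_\lambda=\mathcal L\Psi$, with a Lax matrix $\mathcal L$ polynomial in $\lambda,x,t,u,u_x,u_{xx},u_{xxx}$. If these variables have weights $2,6,4,2,3,4,5$, then $\mathcal L_{12}$, $\mathcal L_{11}=-\mathcal L_{22}$ and $\mathcal L_{21}$ are homogeneous of weights $4,5,6$.
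\item (F3) The value $\eta=1$, for which the jumps on $\arg\lambda=\pm2\pi/7$ disappear, gives $\uGP$.
\end{description}

For $z\in K$, $\Re T>0$ and $t=T^{4/7}$, define
\begin{equation}
\cU(z,T,\psi,y)=t^{-1/2}\,u\big(zt^{3/2}+yt^{-1/4},\,t;\ \eta\big),\qquad \eta=e^{i(Tf(z)-\psi)} .
\label{defcU}
\end{equation}
Our aim is the estimate
\begin{equation}
\cU\simeq-R-12\wp(s),\qquad s=y+\omega+\omega'-\frac{\omega\psi}\pi .
\label{estimate}
\end{equation}
In its proof, $(z,\psi,y)$ ranges over a compact subset of $K\times\mathbb C^2$ on which $s$ is not a period of $\wp$. All constants depend only on this set. Notice that $\eta$ is unbounded in the half-plane of $T$.

\subsection{The contours}

From each $\beta_j$, one arc $\gamma_j$ enters the upper half-plane along which $G=G_+(\beta_j)-r$, with $r>0$ increasing. Since $\Re G\ge0$ on the real axis and $G'\ne0$ above it, these arcs stay in the upper half-plane, are disjoint, and go to infinity. Their asymptotic directions can only be $2\pi/7$ or $6\pi/7$.

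To decide between these, consider the arc $G=G_+(\alpha)+r$, which leaves $\alpha$ vertically. On the real axis, $\Im G_+=-f/2$ holds only on $[\beta_3,\beta_2]$, where $\Re G\le\Re G(\alpha)$. So this arc also goes to infinity, in the direction $0$ or $4\pi/7$. It does not meet the $\gamma_j$, because $\Re G>0$ on it, hence it separates $\gamma_3$ from $\gamma_1$ and $\gamma_2$. Therefore $\gamma_1$ and $\gamma_2$ have the direction $2\pi/7$, and $\gamma_3$ has the direction $6\pi/7$.

The real axis, the $\gamma_j$ and their conjugates $\bar\gamma_j$ cut the $\mu$-plane into eight regions. We assign row I of (\ref{table}) to the two regions adjacent to $(\beta_1,\infty)$, row II to the two adjacent to the gap, and row III to the four adjacent to the bands. The column of the table is chosen by the sign of $\Im\mu$. Let $\widetilde\Psi(\mu)$ be the resulting matrix, with $P,Q$ evaluated at $\lambda=t^{1/2}\mu$, and put
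\[
S=L\,t^{\sigma_3/8}\,\widetilde\Psi\,e^{TG\sigma_3}.
\]
Since $\Theta(\lambda;x,t)=T\Theta(\mu;z,1)+y\mu^{1/2}$, a constant lower unipotent matrix $L$ can be chosen so that
\begin{equation}
S=\big(I+O(\mu^{-1})\big)\mu^{-\sigma_3/4}Ne^{-y\mu^{1/2}\sigma_3},\qquad \mu\to\infty.
\label{Sinf}
\end{equation}

The jumps follow from (\ref{table}) and (\ref{Gjump}). Let $E=e^{-2T|\Re G|}$. On the real axis, $S_+=S_-J$ with
\begin{equation}
J=-i\sigma_1\ \text{(bands)},\quad
J=\begin{pmatrix}e^{-i\psi}&-iE\\0&e^{i\psi}\end{pmatrix}\ \text{(gap)},\quad
J=\begin{pmatrix}1&-iE\\0&1\end{pmatrix}\ (\mu>\beta_1).
\label{jump1}
\end{equation}
When one leaves a region of row III across an arc, $S$ is multiplied on the right by
\begin{equation}
\begin{pmatrix}1&0\\ \epsilon E&1\end{pmatrix},\qquad
\epsilon=\left\{\begin{array}{llll}
i&\text{on }\gamma_1,&\ ie^{-i\psi}&\text{on }\gamma_2,\gamma_3,\\
-i&\text{on }\bar\gamma_1,&\ -ie^{i\psi}&\text{on }\bar\gamma_2,\bar\gamma_3.
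\end{array}\right.
\label{jump2}
\end{equation}
The factors $\eta$ and $e^{iTf}$ have cancelled each other. The variable $T$ now occurs only in $E$, whose modulus depends on $\Re T$ alone.

Conversely, a locally bounded solution $S$ of (\ref{Sinf})--(\ref{jump2}) defines entire functions $P,Q$, and the corresponding $\Psi$ obeys (\ref{Psiinf}). Indeed, the map $\mu\mapsto\lambda$ rotates by the angle $\frac27\arg T$, whose modulus is less than $\pi/7$. For large $\lambda$, the matrices $\Psi$ and $\widetilde\Psi$ thus differ in two ways only. In closed subsectors of $|\arg\lambda-2\pi j/7|<\pi/7$, $j=0,\pm1,\pm3$, they differ by a unipotent factor, which is exponentially close to $I$ after conjugation by $e^{-\Theta\sigma_3}$. Between the two positions of the cut they differ by $(-i\sigma_1)^{\pm1}$, which is the change of branch of (\ref{Psiinf}). The two problems are therefore equivalent, and (\ref{readu}) becomes
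\begin{equation}
\mu^{1/2}S_{11}S_{12}=1+\frac{\cU}{12\mu}+O(\mu^{-2}).
\label{readU}
\end{equation}

\subsection{The solution for large $\Re T$}

\textit{Outer solution}. The problem with $E$ replaced by $0$ is solved by Hermite's solution of the Lam\'e equation. With $\nu$ given by (\ref{unif}), let
\[
\chi(\nu)=\frac{\sigma(s+\nu)}{\sigma(s)\sigma(\nu)}
\exp\Big(-y\zeta(\nu)-(s-y)\frac{\zeta(\omega)}\omega\nu+\frac{i\pi\nu}{2\omega}\Big).
\]
It obeys $\chi(\nu+2\omega)=-\chi(\nu)$ and $\chi(\nu+2\omega')=-e^{i\psi}\chi(\nu)$. Let $\varrho=\prod_j(\mu-\beta_j)^{-1/4}$, with principal branches. The boundary values are related by
\[
\begin{array}{c|ccc}
&(-\infty,\beta_3)&(\beta_3,\beta_2)&(\beta_2,\beta_1)\\ \hline
\nu_+&-\nu_-&\nu_--2\omega'&2\omega-\nu_-\\
\varrho_+/\varrho_-&i&-1&-i
\end{array}
\]
Hence the row $(M_{11},M_{12})=\varrho\,(\chi(\nu),-\chi(-\nu))$ has the required jumps, and so has its $y$-derivative at fixed $\psi$. This derivative, plus a suitable constant multiple of the first row, is the second row of a matrix $M$ obeying (\ref{Sinf}). At $\beta_j$ one has $M=O((\mu-\beta_j)^{-1/4})$, so $\det M=2$ by Liouville's theorem. Finally,
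\begin{equation}
\mu^{1/2}M_{11}M_{12}=\mu^{1/2}\,\frac{\wp(\nu)-\wp(s)}{\sqrt{\Pi(\mu)}}
=1+\frac{-R-12\wp(s)}{12\mu}+O(\mu^{-2}).
\label{readM}
\end{equation}

\textit{Local solutions}. Let
\[
a_0(\xi)=2\sqrt\pi\,T^{1/6}\Ai(T^{2/3}\xi),\qquad a_\pm(\xi)=e^{\mp i\pi/6}a_0(e^{\mp2i\pi/3}\xi),
\]
so that $a_0=ia_+-ia_-$. In (\ref{table}), replace $P$ and $Q$ by the columns $(a_+,a_+'/T)$ and $(a_-,a_-'/T)$. Use row I for $|\arg\xi|<2\pi/3$ and row III elsewhere, and multiply on the right by $\exp(\frac23T\xi^{3/2}\sigma_3)$. For $|\xi|$ in a compact subset of $(0,\infty)$, the resulting matrix $\mathcal A(\xi)$ obeys
\begin{equation}
\mathcal A(\xi)=\xi^{-\sigma_3/4}N\Big(I+O(|T|^{-1})+O(e^{-c\Re T})\Big),\qquad c>0.
\label{Airy}
\end{equation}
Let us check that this holds in the whole half-plane $\Re T\ge1$. Each column involves $\Ai$ and $\Ai'$ at a point $v=T^{2/3}\xi'$, with $|\xi'|=|\xi|$ and $|\arg\xi'|\le2\pi/3$. If $|\arg v|\le2\pi/3$, the usual expansion applies. Otherwise the three-term relation adds a relative error $O(|\exp(\frac43v^{3/2})|)$. In that case $\pi<|\arg v^{3/2}|\le\pi+|\arg T|$, so $\Re v^{3/2}\le-|\xi|^{3/2}\Re T$, as required.

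In a small fixed disc around $\beta_j$, let $\xi_j$ be the conformal coordinate such that $\xi_j>0$ and $\frac23\xi_j^{3/2}=\Re G$ on the adjacent interval where $\Re G>0$. For $\pm\Im\mu>0$, put
\[
C_1=I,\qquad C_2=e^{\pm i\psi\sigma_3/2}\sigma_3,\qquad C_3=e^{\pm i\psi\sigma_3/2}.
\]
By (\ref{jump1}) and (\ref{jump2}), the jumps of $SC_j$ in the disc are those of $\mathcal A(\xi_j)$. The factor $\sigma_3$ in $C_2$ accounts for the fact that $\xi_2$ exchanges the two half-planes. The matrix $MC_jN^{-1}\xi_j^{\sigma_3/4}$ has no jump in the disc and is $O(\xi_j^{-1/2})$, hence it is holomorphic. Therefore
\[
M_j=MC_jN^{-1}\xi_j^{\sigma_3/4}\,\mathcal A(\xi_j)\,C_j^{-1}
\]
is bounded and has exactly the jumps of $S$. By (\ref{Airy}), $M_jM^{-1}=I+O(1/\Re T)$ on the boundary circle.

\textit{Correction}. We look for $S$ in the form $XM_j$ in the discs and $XM$ outside, with $X(\infty)=I$. The matrix $X$ jumps on the three circles, and on the parts outside the discs of the gap, of $(\beta_1,\infty)$ and of the six arcs. On these parts $|\Re G|\ge c(1+|\mu|^{7/2})$, while $M^{\pm1}=O\big((1+|\mu|)^{1/4}e^{|y||\mu|^{1/2}}\big)$. For large $\Re T$ the jump there is
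\[
I+O\big(e^{-c(1+|\mu|^{7/2})\Re T}\big).
\]
So the jump of $X$ is $I+O(1/\Re T)$ in $L^1\cap L^\infty$. The contour is a finite union of Lipschitz arcs, uniformly in $z\in K$, hence its Cauchy operator is uniformly bounded in $L^2$.

By the small norm theorem \cite[\S7]{DKMVZ}, $X$ exists for $\Re T>T_0$, and $X=I+X^{(1)}/\mu+O(\mu^{-2})$. The matrix $X^{(1)}$ is the sum of a convergent Neumann series whose $k$-th term, $k\ge1$, is $O(({\rm const}/\Re T)^k)$. In a sector $|\arg T|\le\pi/2-\delta$, the jump on the circles has a complete expansion in $1/T$ and the other jumps are exponentially close to $I$. There $X^{(1)}$ has a complete expansion as well.

Let $m^M$ be the coefficient of $1/\mu$ in the first factor of (\ref{Sinf}) written for $M$. Then (\ref{readU}) and (\ref{readM}) give
\begin{equation}
\cU=-R-12\wp(s)+24X^{(1)}_{11}-24m^M_{12}X^{(1)}_{12}-12\big(X^{(1)}_{12}\big)^2 .
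\label{formula}
\end{equation}
The original problem being solvable, (F1) shows that $\cU$ is analytic in all its arguments. This proves (\ref{estimate}).

\subsection{The exact form of the asymptotic series}

Put $U(z,T,\psi)=\cU(z,T,\psi,0)$ on the strip $|\Im\psi|<3\kappa/4$, where $\kappa=\pi|\omega'|/\omega$. The closure of this strip contains no pole of $U_0$. By (\ref{defcU}), $U$ has period $2\pi$ in $\psi$, and the substitution $\psi=Tf(z)+\theta$ gives $\eta=e^{-i\theta}$, which is independent of $(x,t)$. Facts (F2) and (F3) then apply.

Suppose that another slow periodic function agrees with $U$ for $\psi=Tf(z)$ and large real $T$. For fixed real $\psi$, the difference vanishes at $T=(\psi+2\pi n)/f(z)$ for all large $n$, so it is zero by (C). Applied to $\overline{U(z,\bar T,\bar\psi)}$, this also shows that $U$ is real for real arguments. We have thus proven the following.

\begin{result}\label{R1}
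There is a unique slow function $U(z,T,\psi)$, of period $2\pi$ in $\psi$, such that
\[
\uGP(x,t)=t^{1/2}\,U\big(z,T,Tf(z)\big)\qquad\text{for } z\in K,\ t>t_0(K).
\]
It is given by (\ref{formula}) at $y=0$, and $U\simeq U_0$. In particular, (\ref{series}) holds to all orders. Moreover, for every constant $\theta$ in the strip,
\begin{equation}
u_\theta(x,t):=t^{1/2}\,U\big(z,T,Tf(z)+\theta\big)=u(x,t;e^{-i\theta})
\label{utheta}
\end{equation}
is an exact solution of (\ref{KdV}) and (\ref{PI2}).
\end{result}

\section{A positive answer}
\label{sec-positive}

It remains to eliminate $\theta$ from (\ref{utheta}). By (\ref{defcU}), the scaled derivative $w_{j0}$ of $u_\theta$ is $\partial_y^j\cU$, taken at $y=0$ and $\psi=Tf+\theta$. The $t$-derivatives follow from (\ref{KdV}). Thus every $w_{jl}$ is a slow periodic function of $(z,T,\psi)$ evaluated at $\psi=Tf+\theta$. We denote by $U^x$ and $U^t$ those which give $p$ and $q$. From (\ref{estimate}) and $\wp'''=12\wp\wp'$,
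\begin{equation}
U^x\simeq f'\,\partial_\psi U_0,\qquad U^t\simeq Rf'\,\partial_\psi U_0 .
\label{limits}
\end{equation}

Let $Z$ be the annulus $\{|\Im\psi|<\kappa/2\}$ modulo $2\pi$. Let $\Omega_z$ be the image of $\{|\Im\psi|<\kappa/4\}$ under $U_0$. It is a complex neighbourhood of $[w_-,w_+]$. The function $U_0$ is even and elliptic of order two, with periods $2\pi$ and $2i\kappa$. For $w\in\Omega_z$, the difference $U_0-w$ therefore has two opposite zeros in $Z$, and it is bounded away from zero on $\partial Z$. By Rouch\'e's theorem, $U-w$ also has exactly two zeros $\psi_1,\psi_2$ in $Z$ when $\Re T$ is large. Let $p_i,q_i$ be the values of $U^x,U^t$ at $\psi_i$, and define
\[
\Lambda[h]=\frac1{2\pi i}\oint_{\partial Z}\frac{h\,\D\psi}{U-w}.
\]
When $\psi_1\ne\psi_2$, this equals $\sum_ih(\psi_i)/U_\psi(\psi_i)$.

We first define $A$ and $B$ by
\begin{equation}
A=-\Lambda[U^xU_\psi],\qquad A^2-2B=\Lambda[(U^x)^2U_\psi].
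\label{AB}
\end{equation}
Then $A=-p_1-p_2$ and $B=p_1p_2$, so $p_1$ and $p_2$ are the two roots of (\ref{ODE1}). By (\ref{limits}) and (\ref{B0}), $A\simeq0$ and $B\simeq B_0$.

We next define $V$ and $W$ by the linear system
\begin{equation}
\begin{pmatrix}\Lambda[1]&\Lambda[U^x]\\ \Lambda[U^x]&\Lambda[(U^x)^2]\end{pmatrix}
\begin{pmatrix}W\\V\end{pmatrix}
=-\begin{pmatrix}\Lambda[U^t]\\ \Lambda[U^xU^t]\end{pmatrix}.
\label{VW}
\end{equation}
By parity, the matrix tends to $2f'\sigma_1$ and the right-hand side tends to the column $(-2Rf',0)$. Since $f'\ne0$, the system is solvable on all of $\Omega_z$, including the points where the two zeros collide. Its solution obeys $V\simeq-R$ and $W\simeq0$.

When $\psi_1\ne\psi_2$, the determinant equals $(p_1-p_2)^2/(U_\psi(\psi_1)U_\psi(\psi_2))$, so $p_1\ne p_2$. With $d_i=(q_i+Vp_i+W)/U_\psi(\psi_i)$, the system (\ref{VW}) reads
\[
d_1+d_2=0,\qquad p_1d_1+p_2d_2=0 .
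\]
Hence $q_i+Vp_i+W=0$ for $i=1,2$, and by continuity this also holds when $\psi_1=\psi_2$. Any real $\psi$ is one of the two zeros associated with $w=U(z,T,\psi)\in\Omega_z$. Consequently $u_\theta$ obeys (\ref{PDE1}) and (\ref{ODE1}) for every real $\theta$.

Conversely, let $\tilde u$ be a local $C^1$ solution of the pair which is nonsingular, i.e.\ such that $2p+A\ne0$. Then $(p_1-p_2)^2=(2p+A)^2\ne0$, so the zeros are simple, and $(p,q)=(p_i,q_i)$ for one index $i$. Put $\theta(x,t)=\psi_i-Tf(z)$. At each point, $\tilde u,\tilde u_x,\tilde u_t$ coincide with $u_\theta,\partial_xu_\theta,\partial_tu_\theta$ computed at frozen $\theta$. The chain rule gives
\[
U_\psi\,\theta_x=U_\psi\,\theta_t=0 .
\]
Since $U_\psi(\psi_i)\ne0$, the function $\theta$ is constant.

\begin{result}\label{R2}
For $z\in K$ and $t>t_0(K)$, the GP solution obeys the first order PDE (\ref{PDE1}) and the first order ODE (\ref{ODE1}). Their coefficients, given by (\ref{AB}) and (\ref{VW}), are slow for $w\in\Omega_z$, and
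\[
V\simeq-R(z),\qquad W\simeq0,\qquad A\simeq0,\qquad B\simeq B_0(z,w).
\]
Every nonsingular solution of this pair is locally one of the $u_\theta$, and therefore solves both KdV and the fourth order ODE (\ref{PI2}).
\end{result}

At $T=\infty$ the pair reduces to the equations of a cnoidal wave modulated by the function of Kudashev. It is thus the nonperturbative counterpart asked for in \cite{Conte}.

\section{Two negative results}
\label{sec-negative}

\subsection{No other slow equation}

Let $F=0$ be a slow equation, of any order, obeyed by $\uGP$ for $z\in K$ and large $t$. In $F$, replace each $w_{jl}$ by the slow periodic function of section \ref{sec-positive}. For fixed $z$ and real $\psi$, this gives a holomorphic function of $T$ of polynomial growth in a half-plane. It vanishes at $T=(\psi+2\pi n)/f(z)$ for large $n$, hence identically by (C). So every $u_\theta$ with real $\theta$ obeys $F=0$.

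If $F$ has order zero, it then vanishes on an interval of values of $w$ for all large real $T$, so $F\equiv0$. Next, the difference of two equations of the form (\ref{PDE1}), or of the form (\ref{ODE1}), is $F=F_1(z,T,w)\,p+F_2(z,T,w)$. For $w_-<w<w_+$ and large real $T$, the zeros $\psi_1,\psi_2$ are real and $p_1\ne p_2$. Therefore $F_1=F_2=0$.

\begin{result}\label{R3}
The GP solution obeys no nontrivial slow equation of order zero. The slow equations (\ref{PDE1}) and (\ref{ODE1}) which it obeys are unique. Every slow equation which it obeys holds for all the $u_\theta$, $\theta\in\mathbb R$.
\end{result}

\textit{Remark}. Result \ref{R2} does not follow from the asymptotic series. The function $\uGP+t^{1/2}e^{-T^2}$ has the same series (\ref{series}), but it obeys no nontrivial slow equation $F(z,T,w,p)=0$. Suppose that it does, fix $z$ and a real $\psi$, and let $H_k(T)=\partial_w^kF(z,T,U,U^x)$. If $H_0,\dots,H_{k-1}$ vanish, Taylor's formula gives $H_k=O(e^{-T^2/2})$ on the above progression. By Cartwright's theorem \cite[\S10.2]{Boas}, $H_k$ then decays faster than any exponential on the real axis, so it is zero by the Phragm\'en-Lindel\"of principle. Thus all the $H_k$ vanish. Since $U^x$ is not constant in $\psi$, this forces $F\equiv0$.

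\subsection{No convergent perturbation series}

Fix $z_0$ in the interior of $K$ and $w_0\in(w_-,w_+)$. For $(z,w)$ near $(z_0,w_0)$ and large real $T$, consider the solution $u_\theta$ selected by the simple zero $\psi_1$. Its first three scaled $x$-derivatives are
\[
p=p_1(z,T,w),\qquad r=Dp,\qquad D^2p,\qquad\text{where } D=T^{-1}\partial_z+p\,\partial_w .
\]
Let us say that a function \textit{extends} if it is the restriction of a holomorphic function of $(z,1/T,w)$ near $(z_0,0,w_0)$.

If $A$ and $B$ extend, so does the simple root $p$ of (\ref{ODE1}). The same conclusion holds if $V$ and $W$ extend. Indeed, (\ref{KdV}) and (\ref{PDE1}) give $D^2p=(V-w)p+W$. Inserted in (\ref{PI2}) and in its $x$-derivative, this yields two polynomial equations for $(p,r)$ whose coefficients extend. With $h=\frac5{18}(w^3-w+z)$, they reduce at $T=\infty$ to
\[
\Big(\frac{2w}3-R\Big)r-\frac{p^2}6+h=0,\qquad
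p\,\Big[\frac r3-\Big(\frac{2w}3-R\Big)(w+R)+h_w\Big]=0 .
\]
On the cnoidal wave their Jacobian is $-p^2/9\ne0$, and the implicit function theorem applies.

Assume therefore that $p$ extends, and put $T=\tau^7$. At $(z_0,w_0)$, the point
\[
Y(\tau)=(x,t,u,u_x,u_{xx},u_{xxx})=(\tau^6z_0,\ \tau^4,\ \tau^2w_0,\ \tau^3p,\ \tau^4Dp,\ \tau^5D^2p)
\]
is then a singlevalued holomorphic function of $\tau$ for large $|\tau|$.

For any $Y\in\mathbb C^6$, the system $\Psi_\lambda=\mathcal L\Psi$ has one line of solutions decaying along each ray $\arg\lambda=2\pi j/7$. This line depends holomorphically on $Y$ \cite{Sibuya,FIKN}, and we denote it by $\ell_j(Y)$. For $\tau>0$, the point $Y(\tau)$ belongs to some $u_\theta$. By (\ref{table}), $\ell_1$ and $\ell_3$ are then both spanned by $P$, while $\ell_{-1}$ is spanned by the independent vector $Q$. By analytic continuation, $\ell_1=\ell_3$ at $Y(\tau)$ for all large complex $\tau$.

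Now let $\rho=e^{2i\pi/7}$ and $\Delta={\rm diag}(1,\rho)$. The homogeneity stated in (F2) gives
\[
\rho^2\mathcal L\big(\rho^2\lambda;Y(\rho\tau)\big)=\Delta\,\mathcal L\big(\lambda;Y(\tau)\big)\,\Delta^{-1},
\]
hence $\ell_{j+2}(Y(\rho\tau))=\Delta\,\ell_j(Y(\tau))$. The equality $\ell_1=\ell_3$ at $Y(\rho\tau)$ thus implies $\ell_{-1}=\ell_1$ at $Y(\tau)$. For $\tau>0$ this is a contradiction.

Finally, an algebraic function of $(z,T,w)$ has a convergent Puiseux series in $1/T$ near a generic point $(z_0,w_0)$. If it has an asymptotic expansion in nonnegative integer powers of $1/T$, it therefore extends.

\begin{result}\label{R4}
Neither the pair $(V,W)$ nor the pair $(A,B)$ is holomorphic at $T=\infty$, at any point $(z_0,w_0)$ as above. In particular, neither (\ref{PDE1}) nor (\ref{ODE1}) has coefficients algebraic in $(x,t,u)$.
\end{result}

\section{A matching of the Laurent series}
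\label{sec-Laurent}

At a pole $x_0$ of a solution of (\ref{PI2}), the dominant balance forces
\[
u=\frac{b_2}{(x-x_0)^2}+\frac{b_1}{x-x_0}+\cdots,\qquad b_2^2+48b_2+432=0,
\]
so that $b_2=-12$ or $b_2=-36$. The next order is $(24+\frac{50}3b_2+\frac56b_2^2)\,b_1=0$, hence $b_1=0$ in both cases.

Take $\psi=\pi$ in (\ref{estimate}). The limit $-R-12\wp(y+\omega')$ has a pole at $y^*=(2n+1)\omega'$ for each $n\in\mathbb Z$. Fix $n$ and a small circle around $y^*$. The estimate holds on this circle, and $\cU(z,T,\pi,\cdot)$ is meromorphic inside it by (F1). The scaling (\ref{defcU}) preserves $b_2$, so the sum of the coefficients $b_2$ over the enclosed poles is
\[
\frac1{2\pi i}\oint(y-y^*)\,\cU\,\D y=-12+O(1/\Re T).
\]
For large $\Re T$ there is therefore exactly one enclosed pole, with $b_2=-12$. Its position $y_n$, and the coefficient $c_{j,n}$ of $(y-y_n)^{j-2}$, are
\begin{equation}
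y_n=y^*-\frac1{48\pi i}\oint(y-y^*)^2\,\cU\,\D y,\qquad
c_{j,n}=\frac1{2\pi i}\oint(y-y_n)^{1-j}\,\cU\,\D y .
\label{poles}
\end{equation}
These are slow functions of $(z,T)$, and their limits are read on the Laurent series of $\wp$.

For an integer $k$, let $z_k(t)$ be the solution of
\begin{equation}
Tf(z_k)=(2k+1)\pi .
\label{quant}
\end{equation}
At $z=z_k$ and $\psi=\pi$ one has $\eta=1$, so $\cU$ is the rescaled GP solution itself. Since $f'=-\pi/\omega$, consecutive points $t^{3/2}z_k$ are at a distance $2\omega t^{-1/4}(1+O(1/T))$. Given $d>0$, the rectangles $|\Re y|\le3\omega/2$, $|\Im y|\le d$ attached to these points therefore cover the corresponding part of the strip $|\Im x|\le dt^{-1/4}$. By (\ref{estimate}), they contain no pole outside the small circles.

\begin{result}\label{R5}
Fix $n\in\mathbb Z$. For $t$ large enough and every $k$ such that $z_k(t)\in K$, the GP solution has the pole and the convergent Laurent series
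\[
x_{k,n}(t)=t^{3/2}z_k+t^{-1/4}y_n(z_k,T),\qquad
\uGP=\sum_{j\ge0}t^{j/4}c_{j,n}(z_k,T)\,\big(x-x_{k,n}(t)\big)^{j-2}.
\]
The slow functions $y_n$ and $c_{j,n}$ are given by (\ref{poles}) and (\ref{formula}). They obey $c_{0,n}=-12$, $c_{1,n}=0$ and
\[
y_n\simeq(2n+1)\omega',\qquad c_{2,n}\simeq-R,\qquad c_{4,n}\simeq-\frac35g_2,\qquad c_{6,n}\simeq-\frac37g_3 .
\]
For large $t$, every pole with $|\Im x|\le dt^{-1/4}$ and with $t^{-3/2}\Re x$ in a given compact subset of the interior of $K$ is one of the $x_{k,n}$.
\end{result}

This identifies the singular manifold of the series of \cite{Conte} as $x-x_{k,n}(t)=0$. With $C=x_{k,n}'(t)$, that series prescribes for the coefficients of indices $2$, $4$ and $6$ the values
\[
C,\qquad -\frac t{12}+\frac{C^2}4,\qquad \frac{5x_{k,n}}{1008}+\frac{5tC}{252}-\frac{5C^3}{72}.
\]
Comparison with Result \ref{R5} gives $C=t^{1/2}(-R+O(1/T))$, and the limits of the last two values are exactly the relations (\ref{g2g3}). The two constraints found in \cite{Conte} on the Laurent series are thus the finite time form of the two algebraic modulation equations. What the local analysis cannot supply, and what selects $\uGP$, is the period condition (\ref{Whitham}) together with the quantization (\ref{quant}).

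\begin{thebibliography}{99}

\bibitem{Boas} R.P.~Boas, \textit{Entire functions} (Academic Press, New York, 1954).

\bibitem{Claeys} T.~Claeys, Asymptotics for a special solution to the second member of the Painlev\'e I hierarchy, J.~Phys.~A \textbf{43} (2010) 434012. arXiv:1001.2213.

\bibitem{CV} T.~Claeys and M.~Vanlessen, The existence of a real pole-free solution of the fourth order analogue of the Painlev\'e I equation, Nonlinearity \textbf{20} (2007) 1163--1184. arXiv:math-ph/0604046.

\bibitem{Conte} R.~Conte, On the Gurevich-Pitaevskii solution of KdV, arXiv:2606.08074 (2026).

\bibitem{DKMVZ} P.~Deift, T.~Kriecherbauer, K.T-R McLaughlin, S.~Venakides and X.~Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, Comm.~Pure Appl.~Math.~\textbf{52} (1999) 1491--1552.

\bibitem{DVZ} P.~Deift, S.~Venakides and X.~Zhou, New results in small dispersion KdV by an extension of the steepest descent method for Riemann-Hilbert problems, Int.~Math.~Res.~Not.~(1997), no.~6, 285--299.

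\bibitem{DK} B.~Dubrovin and A.~Kapaev, On an isomonodromy deformation equation without the Painlev\'e property, Russ.~J.~Math.~Phys.~\textbf{21} (2014) 9--35. arXiv:1301.7211.

\bibitem{FIKN} A.S.~Fokas, A.R.~Its, A.A.~Kapaev and V.Yu.~Novokshenov, \textit{Painlev\'e transcendents: the Riemann-Hilbert approach} (AMS, Providence, 2006).

\bibitem{FZ} A.S.~Fokas and X.~Zhou, On the solvability of Painlev\'e II and IV, Comm.~Math.~Phys.~\textbf{144} (1992) 601--622.

\bibitem{GST} R.~Garifullin, B.~Suleimanov and N.~Tarkhanov, Phase shift in the Whitham zone for the Gurevich-Pitaevskii special solution of the Korteweg-de Vries equation, Phys.~Lett.~A \textbf{374} (2010) 1420--1424. arXiv:0912.4853.

\bibitem{GP} A.V.~Gurevich and L.P.~Pitaevskii, Nonstationary structure of a collisionless shock wave, Sov.~Phys.~JETP \textbf{38} (1974) 291--297.

\bibitem{Iwaki} K.~Iwaki, 2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis, Comm.~Math.~Phys.~\textbf{377} (2020) 1047--1098.

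\bibitem{Kitaev} A.V.~Kitaev, Elliptic asymptotics of the first and the second Painlev\'e transcendents, Russian Math.~Surveys \textbf{49}:1 (1994) 81--150.

\bibitem{OF} S.~Opanasenko and E.V.~Ferapontov, Linearizable Abel equations and the Gurevich-Pitaevskii problem, Stud.~Appl.~Math.~\textbf{150} (2023) 607--628.

\bibitem{Potemin} G.V.~Potemin, Algebro-geometric construction of self-similar solutions of the Whitham equations, Russian Math.~Surveys \textbf{43}:5 (1988) 252--253.

\bibitem{Shimomura} S.~Shimomura, Pole loci of solutions of a degenerate Garnier system, Nonlinearity \textbf{14} (2001) 193--203.

\bibitem{Sibuya} Y.~Sibuya, \textit{Global theory of a second order linear ordinary differential equation with a polynomial coefficient} (North-Holland, Amsterdam, 1975).

\bibitem{Suleimanov} B.I.~Suleimanov, Onset of nondissipative shock waves and the ``nonperturbative'' quantum theory of gravitation, JETP \textbf{78} (1994) 583--587.

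\end{thebibliography}

\end{document}
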